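\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[title]{appendix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Convergence of the diffusion velocity method\\ down to the particle spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the diffusion velocity method of Degond and Mustieles converges. This deterministic particle method replaces Brownian motion by the negative logarithmic gradient of a kernel density estimate. We treat the Gaussian kernel in every dimension $d$, for smooth positive solutions on closed manifolds and for a class of solutions with Gaussian tails on $\R^d$. With $N$ particles and kernel width $\sqrt\ep\to0$, the method converges as soon as $N\ep^{d/2}\to\infty$, and this condition cannot be weakened. The proof uses the mechanism behind target measure diffusion maps: a point cloud divided by its own density estimate is controlled by the volume measure, wherever the points lie. We also obtain a deterministic sampler with an error bound valid for all times, and convergence for the doubly stochastic normalization. As an application, repulsive self-attention on the sphere converges to the heat flow.
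\end{abstract}

\section{Introduction}

Diffusion equations are often solved by following particles, for instance in plasma physics, in vortex methods and in Bayesian sampling. Usually each particle is driven by Brownian motion. In 1990, Degond and Mustieles \cite{DM} proposed a deterministic alternative. They wrote the diffusion as transport with velocity $-\nabla\log\rho$ and replaced the unknown density $\rho$ by a kernel density estimate of the particles. Their \emph{diffusion velocity method} has since reappeared in variational inference \cite{Liu} and as a model of self-attention \cite{GLPR}. The basic question is whether it converges to the diffusion equation when the number $N$ of particles grows and the kernel width $\sqrt\ep$ shrinks. To our knowledge this has remained open for the Gaussian kernel.

Lacombe and Mas-Gallic \cite{LM} analyzed the method at fixed width. Oelschl\"ager \cite{Oel} and Lions and Mas-Gallic \cite{LMG} obtained limit theorems for an unnormalized velocity, which leads to the porous medium equation. Later work changed the velocity so that the particles follow a Wasserstein gradient flow \cite{CCP}. Craig, Jacobs and Turanova \cite{CJT} and Carrillo, Esposito, Skrzeczkowski and Wu \cite{CESW} proved that schemes of this kind approximate linear diffusion. They allow rough data, but need $N$ to grow faster than any power of $1/\ep$. Schemes based on optimal transport cells form another branch \cite{Nat}.

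For attention dynamics, Sander, Ablin, Blondel and Peyr\'e \cite{SABP} identified the limiting velocity of the doubly stochastic kernel at a fixed smooth density; see also \cite{AHMP}. Bruno, Pasqualotto and Agazzi \cite{BPA} derived the heat equation from mean-field attention under additional regularity assumptions. The closest work we know is the preprint \cite{ABPR} of Agazzi, Bruno, Pasqualotto and Rigollet on diffusive limits with singular kernels. We could consult it only in part. As we understand it, it concerns the resolvent kernel, and its particle result, based on a modulated energy, is one-dimensional. We make no claim about singular kernels.

Our starting point comes from manifold learning. Coifman and Lafon \cite{CL} removed the influence of the sampling density from a kernel matrix by dividing by a kernel density estimate. Banisch, Trstanova, Bittracher, Klus and Koltai \cite{TMD} combined this division with the square root of a target density, and so prescribed the limiting drift independently of the sampling. We use both parts of this idea. The diffusion velocity already contains such a division. In the right energy estimate, the error terms that involve the particle velocities are therefore integrals against a normalized point cloud, which obeys bounds that hold for \emph{every} configuration.

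In this article, we deduce that the method converges whenever $\ep\to0$ and the number $N\ep^{d/2}$ of particles under a kernel tends to infinity, however slowly. We show that this condition is necessary. The square root normalization extends the estimate to all times, and a variant of the argument covers the doubly stochastic kernel.

Several tools are borrowed. The bound on the normalized cloud is a covering argument from kernel regression \cite{DW}. Comparing particles with a smooth solution through an interaction energy and a commutator is the modulated energy method \cite{Due,Ser,NRS}. A logarithmic loss is absorbed as in Yudovich's uniqueness proof \cite{Yud}. The variational description of doubly stochastic weights is from \cite{Fey}.

Section \ref{sec:method} recalls the method. The main results are in Sections \ref{sec:main}, \ref{sec:target} and \ref{sec:sink}, and Section \ref{sec:examples} gives examples. All proofs are in the appendices.

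\section{Diffusion velocities for isotropic kernels}\label{sec:method}

Let $\M$ be either a smooth, compact, connected $d$-dimensional submanifold of $\R^D$ without boundary, or $\R^d$, in which case $D=d$. The operators $\nabla$, $\Delta$ and the volume $dx$ are those of $\M$. We identify a function $\sigma$ with the measure $\sigma\,dx$. For $z\in\R^D$ let
\[
g_s(z)=c_d\,s^{-d/2}\exp\left(-|z|^2/4s\right),
\]
where $c_d$ makes the integral over $\R^d$ equal to one. We consider the \emph{Gaussian kernel} $k_\ep=g_\ep$ and the \emph{Mat\'ern kernel}
\[
k_\ep=\int_0^\infty g_{\ep\tau}\,p(\tau)\,d\tau,\qquad p(\tau)=\frac{\tau^{\kappa-1}e^{-\tau}}{\Gamma(\kappa)},\qquad \kappa>\frac d2+1 .
\]
In both cases $k_\ep(z)=\ep^{-d/2}k_1(z/\sqrt\ep)$, where $k_1$ is positive, even, $C^2$ and bounded by $Ce^{-|z|/2}$. For finite signed measures on $\M$ we put
\[
K_\ep f(x)=\int k_\ep(x-y)\,df(y),\qquad \langle f,f'\rangle_\ep=\int K_\ep f\,df',\qquad \|f\|_\ep^2=\langle f,f\rangle_\ep\ge0 .
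\]

The Fokker--Planck equation $\partial_t\rho=\Delta\rho-\nabla\cdot(b\rho)$ is a continuity equation with velocity $b-\nabla\log\rho$. Given masses $\omega_i>0$ with sum one, the method of \cite{DM} approximates $\rho_t$ by $\mu_t=\sum_{i=1}^N\omega_i\delta_{x_i(t)}$, where
\begin{equation}\label{eq:DM}
\dot x_i=b(x_i)-\nabla\log K_\ep\mu_t(x_i).
\end{equation}
A convergence proof faces two obstacles:
\begin{itemize}
\item The denominator $K_\ep\mu_t$ may become small. Even where it does not, a direct bound on the Lipschitz constant of the velocity is of order $1/\ep$. Comparing trajectories then costs a factor $e^{Ct/\ep}$.
\item The velocity is not derived from a Wasserstein gradient flow, so the arguments of \cite{CJT,CESW} do not apply directly.
\end{itemize}
The estimate below needs neither a lower bound on $K_\ep\mu_t$ nor a Lipschitz bound on the particle velocity.

\section{Normalized diffusion velocities}\label{sec:main}

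Following \cite{TMD}, we allow a right normalization of the kernel by a smooth function $a>0$. The choice $a=1$ gives \eqref{eq:DM}.

\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\centerline{\textbf{Construction of the normalized diffusion velocity}}
\begin{enumerate}[(i)]
\item Give particle $j$ the weight $\omega_ja(x_j)$, that is, form the measure $m=a\mu$.
\item Compute the weighted density estimate $u=K_\ep m$ and its gradient at the particles.
\item Move the particles according to
\begin{equation}\label{eq:ode}
\dot x_i=b(x_i)-\frac{\nabla u(x_i)}{u(x_i)} .
\end{equation}
\end{enumerate}
\end{minipage}}\end{center}

For the Gaussian kernel, $\nabla u/u$ has a simple interpretation. Let $P$ be the row normalization of the matrix $k_\ep(x_i-x_j)\omega_ja(x_j)$. Then $\nabla u/u$ at $x_i$ is the tangential part of $(2\ep)^{-1}\sum_jP_{ij}(x_j-x_i)$. The particles thus move against the drift of their own diffusion map. The expected limit of \eqref{eq:ode} is
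\begin{equation}\label{eq:FP}
\partial_t\rho=\Delta\rho-\nabla\cdot\big(\rho\,(b-\nabla\log a)\big).
\end{equation}
We fix a time $T$ and a solution of \eqref{eq:FP} consisting of probability densities, and make one of two assumptions.
\begin{itemize}
\item[(C)] $\M$ is compact, $a$ and the tangent field $b$ are smooth, and $\rho_0$ is smooth and positive.
\item[(E)] $\M=\R^d$, $a=1$, and $b$ is smooth with bounded derivatives of orders $1$ to $5$. The solution is smooth and positive. Uniformly on $[0,T]$, we have $\rho_t\le Ce^{-c|x|^2}$ and $|\nabla\log\rho_t|\le C(1+|x|)$, and the spatial derivatives of $\log\rho_t$ of orders $2$ to $6$ are bounded.
\end{itemize}
Since $u(x_i)\ge\omega_ia(x_i)k_\ep(0)$, the system \eqref{eq:ode} has a unique global solution. We measure its error by
\[
H(t)=\|a(\mu_t-\rho_t)\|_\ep^2 .
\]
The following theorem is proved in Appendix \ref{sec:pmain}.

\begin{theorem}[Stability of the diffusion velocity method]\label{thm:main}
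Assume (C) or (E), and let the kernel be Gaussian or Mat\'ern. There are $C,\ep_0>0$ and $\gamma\in(0,1]$ such that for all $\ep\le\ep_0$, all $N$, and all masses and initial positions,
\[
\sup_{t\le T}H(t)\le C\,(y_0^\gamma+y_0),\qquad y_0=H(0)+\ep^2 .
\]
For the Mat\'ern kernel under (C), one can take $\gamma=1$.
\end{theorem}

The theorem is deterministic, and the particles enter only through $H(0)$. By \emph{independent initialization} we mean that $\omega_i=1/N$ and that the $x_i(0)$ are independent with density $\rho_0$. We write
\[
\delta=\ep^2+\frac1{N\ep^{d/2}} .
\]

\begin{corollary}\label{cor:iid}
In the setting of Theorem \ref{thm:main}, with independent initialization,
\begin{align*}
\E\sup_{t\le T}\|K_\ep(a\mu_t)-a\rho_t\|_{L^2(\M)}^2&\le C(\delta^\gamma+\delta),\\
\E\sup_{t\le T}\Big|\int\varphi\,d(\mu_t-\rho_t)\Big|^2&\le C_\varphi(\delta^\gamma+\delta)\qquad\text{for }\varphi\in C_c^2(\M).
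\end{align*}
\end{corollary}

Take $\ep=N^{-2/(d+4)}$ and the Mat\'ern kernel on a compact manifold. The root mean square error is then $O(N^{-2/(d+4)})$. This is the usual rate of a second order kernel estimate built from $N$ exact samples of $\rho_t$. For the Gaussian kernel the rate is also polynomial, but our exponent $\gamma$ depends on the solution.

The next theorem shows that the condition on the number of particles is exact. It is proved in Appendix \ref{sec:psharp}.

\begin{theorem}[Critical width]\label{thm:sharp}
Let $\M=\R^d$, $a=1$, $b=0$ and $\ep=\ep_N\to0$, with independent initialization and either kernel. The following are equivalent:
\begin{enumerate}[(i)]
\item $N\ep^{d/2}\to\infty$.
\item For every isotropic Gaussian density $\rho_0$, every $t>0$ and every $\varphi\in C_c^\infty(\R^d)$, we have $\int\varphi\,d\mu_t\to\int\varphi\rho_t\,dx$ in probability.
\end{enumerate}
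\end{theorem}

\begin{remark}
Under (C), the proof of Theorem \ref{thm:main} applies unchanged to any probability measure transported by the velocity in \eqref{eq:ode}. Taking $\mu_0=\rho_0$ shows that the nonlocal equation
\[
\partial_t\mu+\nabla\cdot\big(\mu\,(b-\nabla\log K_\ep(a\mu))\big)=0
\]
converges to \eqref{eq:FP}, with $H(t)\le C\ep^{2\gamma}$. No regularity of $\mu_t$ is assumed.
\end{remark}

\section{Target measure diffusion velocities}\label{sec:target}

Let $\pi$ be a smooth positive probability density on a compact $\M$, known up to a constant. Every pair $(a,b)$ with $b-\nabla\log a=\nabla\log\pi$ turns \eqref{eq:FP} into
\begin{equation}\label{eq:Lang}
\partial_t\rho=\nabla\cdot\big(\rho\,\nabla\log(\rho/\pi)\big),
\end{equation}
whose solutions converge to $\pi$. For sampling, one also wants the particles to stay close to $\pi$ at late times. The square root in \cite{TMD} makes the normalized kernel reversible. The corresponding choice here is
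\begin{equation}\label{eq:sqrt}
a=\pi^{-1/2},\qquad b=\tfrac12\nabla\log\pi .
\end{equation}
The velocity is then $-\nabla\log(aK_\ep(a\mu))$. It does not depend on the normalization of $\pi$, and it decreases $\|a\mu\|_\ep$. The proof of the resulting bound is in Appendix \ref{sec:ptarget}.

\begin{theorem}[Convergence for all times]\label{thm:target}
Assume (C) and \eqref{eq:sqrt}. There are $C,\ep_0>0$ and $\gamma\in(0,1]$ such that for all $\ep\le\ep_0$, all $N$, and all masses and initial positions,
\[
\sup_{t\ge0}H(t)\le C\,(y_0^\gamma+y_0),\qquad y_0=H(0)+\ep^2\log(1/\ep).
\]
For the Mat\'ern kernel, $\gamma=1$. Corollary \ref{cor:iid} holds with $T=\infty$ if $\ep^2$ is replaced by $\ep^2\log(1/\ep)$ in the definition of $\delta$.
\end{theorem}

No convexity of $-\log\pi$ is required. The constants do depend on $\rho_0$ and $\pi$, in particular on the spectral gap of \eqref{eq:Lang}.

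\section{Doubly stochastic diffusion velocities}\label{sec:sink}

The right normalization may also be chosen self-consistently. This leads to the Sinkhorn weights, used for diffusion maps in \cite{WR} and for attention in \cite{SABP}. We take $\M$ compact and $\omega_i=1/N$.

\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\centerline{\textbf{Construction of the doubly stochastic diffusion velocity}}
\begin{enumerate}[(i)]
\item Find $m_1,\dots,m_N>0$ such that the matrix $Nm_ik_\ep(x_i-x_j)m_j$ has row sums one.
\item Put $m=\sum_im_i\delta_{x_i}$ and $u=K_\ep m$, so that $\mu=um$.
\item Move the particles according to $\dot x_i=b(x_i)-\nabla\log u(x_i)$.
\end{enumerate}
\end{minipage}}\end{center}

Formally $u\approx\sqrt\rho$, so the diffusion coefficient is halved. Appendix \ref{sec:psink} shows that the construction is well defined and proves the following.

\begin{theorem}[Convergence for the doubly stochastic kernel]\label{thm:sink}
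Let $b$ be smooth, let $\rho_0$ be a smooth positive probability density, and let $\partial_t\rho=\frac12\Delta\rho-\nabla\cdot(b\rho)$. For every $T$ there are $C,\ep_0>0$ and $\gamma\in(0,1]$ such that, for $\ep\le\ep_0$, independent initialization and $\varphi\in C^2(\M)$,
\[
\E\sup_{t\le T}\Big|\int\varphi\,d(\mu_t-\rho_t)\Big|^2\le C\|\varphi\|_{C^2}^2\,(\delta^\gamma+\delta).
\]
For the Mat\'ern kernel, $\gamma=1$.
\end{theorem}

\section{Examples}\label{sec:examples}

\subsection{Gaussian mixtures}

Let $\rho_0$ be the convolution of a compactly supported probability measure on $\R^d$ with an isotropic Gaussian, and let $b=0$ or $b=-x$. Then $\rho_t$ keeps this form. Its logarithm is a quadratic function plus the logarithmic Laplace transform of a compactly supported measure. The derivatives of that transform are cumulants of measures with the same support, so they are bounded. Hence (E) holds, and the original method \eqref{eq:DM} converges for the heat and Ornstein--Uhlenbeck equations with these data.

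\subsection{Self-attention on the sphere}

Let $\M=\mathbb S^d$, $a=1$, $b=0$, $\omega_i=1/N$ and $\beta=1/(2\ep)$. With the Gaussian kernel, \eqref{eq:ode} becomes
\[
\dot x_i=-\beta\,(I-x_ix_i^T)\,\frac{\sum_je^{\beta x_i\cdot x_j}x_j}{\sum_je^{\beta x_i\cdot x_j}} .
\]
Up to a rescaling of time, this is the self-attention model of \cite{GLPR} with identity query and key matrices and value matrix $-I$. Draw the tokens independently from a smooth positive density. If $\beta\to\infty$ and $N/\beta^{d/2}\to\infty$, Theorem \ref{thm:target} with uniform $\pi$ shows that they follow the heat flow, uniformly in time. Theorem \ref{thm:sink} gives the corresponding statement for Sinkhorn attention on bounded time intervals.

\subsection{Sampling without gradients}

The choice $a=1/\pi$, $b=0$ also leads to \eqref{eq:Lang}. This system evaluates $\pi$ at the particles and never evaluates $\nabla\pi$. On compact manifolds, Theorem \ref{thm:main} proves its convergence on every bounded time interval.

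\section{Conclusion}

We have shown that the diffusion velocity method converges for smooth positive solutions, with a kernel width that need only be large compared with the particle spacing $N^{-1/d}$. The division by a density estimate looks like the singular part of the method, but it is what makes the estimate independent of the particle configuration.

Some questions remain. Our proof does not cover initial densities that vanish on an open set. We do not know whether the Gaussian kernel attains $\gamma=1$ for independent initialization. We have also not considered time discretization or the dependence of the constants on the dimension.

\begin{appendices}
\numberwithin{equation}{section}

\section{Preliminaries}

We assume $\ep\le1/16$. The constants $C,c>0$ may change from line to line. They never depend on $\ep$, $N$, the masses or the positions. The first lemma is a one-sided, nonasymptotic form of the principle that division by a density estimate removes the sampling density.

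\begin{lemma}\label{lem:norm}
Let $m\neq0$ be a finite positive measure on $\M$, finitely supported if $\M=\R^d$, and let $\nu=m/K_\ep m$. For every finite signed measure $f$,
\begin{equation}\label{eq:carl}
\int(K_\ep f)^2\,d\nu\le C\|f\|_\ep^2,\qquad \int_\M(K_\ep f)^2\,dx\le C\|f\|_\ep^2 .
\end{equation}
Moreover, $\nu(\M)\le C$ if $\M$ is compact, and $\int e^{-|x|}d\nu\le C$ if $\M=\R^d$. The constants do not depend on $m$.
\end{lemma}

\begin{proof}
Tile $\R^D$ by cubes $Q$ of side $\sqrt\ep$. For $x\in Q$ we have $K_\ep m(x)\ge c\,\ep^{-d/2}m(Q)$. Therefore
\[
\nu(Q)\le C\ep^{d/2}.
\]
A compact $\M$ meets at most $C\ep^{-d/2}$ cubes, so summing gives $\nu(\M)\le C$. Summing on $\R^d$ gives the weighted bound. The exponential decay of $k_1$ gives $K_\ep\nu\le C$ in the same way.

Let $w=K_\ep f$ and $I=\int w^2d\nu<\infty$. From $2|w(x)w(y)|\le w(x)^2+w(y)^2$ we get
\[
\|w\nu\|_\ep^2\le\int w^2K_\ep\nu\,d\nu\le CI .
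\]
Hence $I=\langle w\nu,f\rangle_\ep\le C\sqrt I\,\|f\|_\ep$, which is the first inequality. The volume measure satisfies the same bound on cubes, and the second inequality follows by the same argument.
\end{proof}

The next lemma is the standard kernel expansion \cite{CL}, with derivatives.

\begin{lemma}\label{lem:cons}
For every $j\ge0$, we have $\|K_\ep\sigma-\sigma\|_{C^j}\le C_j\,\ep\,\|\sigma\|_{C^{j+2}}$.
\end{lemma}

\begin{proof}
It suffices to prove the bound with $g_s$ in place of $k_\ep$ and $s$ in place of $\ep$, for all $s>0$. The Mat\'ern case follows by integration. On $\R^d$ the bound is Taylor's formula. On a compact $\M$ it is immediate for $s\ge1$, so let $s\le1$.

Insert a smooth cutoff near the diagonal. The part away from the diagonal is $O(s)\|\sigma\|_\infty$ in $C^j$. Near the diagonal, write $y=\exp_xz$ in a smooth local orthonormal frame. Then $|x-y|^2=|z|^2+O(|z|^4)$ and $dy=(1+O(|z|^2))\,dz$. Both remainders keep their order under differentiation in $x$. Also
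\[
\sigma(\exp_xz)=\sigma(x)+\nabla\sigma(x)\cdot z+O\big(|z|^2\|\sigma\|_{C^{j+2}}\big)
\]
in $C^j$ with respect to $x$. The linear term integrates to zero against $g_s(z)$. For a small enough cutoff, the remaining errors and their $x$-derivatives are bounded by
\[
C\|\sigma\|_{C^{j+2}}\,(|z|^2+|z|^4/s)\,(1+|z|^2/s)^j\,g_{2s}(z),
\]
whose integral is $O(s)\|\sigma\|_{C^{j+2}}$.
\end{proof}

Write $\int\varphi\,df=\int\varphi K_\ep f\,dx+\int(\varphi-K_\ep\varphi)\,df$. The two lemmas then give
\begin{equation}\label{eq:test}
\Big|\int\varphi\,df\Big|\le C\|\varphi\|_{L^2}\|f\|_\ep+C\ep\,\|\varphi\|_{C^2}\,|f|(\M).
\end{equation}

Let $\Theta(y)=y\,(1+\log_+(1/y))$. This function is nondecreasing and satisfies $y\le\Theta(y)$ and $\Theta(2y)\le2\Theta(y)$.

\begin{lemma}\label{lem:comm}
Let $X:\R^D\to\R^D$ and $\phi:\R^D\to\R$. Suppose that the derivatives of $X$ of orders $1$ to $5$, and those of $\phi$ of orders $0$ to $4$, are bounded by $\Lambda$. Let $f=m-\sigma$, where $m,\sigma$ are finite positive measures with finite first moments and $\|\sigma\|_\ep\le A$. Put $y=\|f\|_\ep^2+\ep^2$. Then, with the gradient of $\R^D$,
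\[
\Big|\int(X\cdot\nabla+\phi)K_\ep f\,df\Big|\le C_A\,\Lambda\,\Theta(y).
\]
For the Mat\'ern kernel, $\Theta(y)$ may be replaced by $y$.
\end{lemma}

\begin{proof}
Since the kernel is positive and $|f|\le m+\sigma$,
\begin{equation}\label{eq:abs}
\big\||f|\big\|_\ep^2\le(\|f\|_\ep+2A)^2\le C_A(1+y).
\end{equation}

\emph{One Gaussian scale.} Fix $s>0$ and let $G_s$ be the heat kernel of $\R^D$. Then $g_s=\theta_sG_s$, where $\theta_s$ is a constant multiple of $s^{(D-d)/2}$. With Plancherel measure $d\xi$, define
\[
N_s(f)=\int g_s*f\,df,\qquad J_j=\theta_s\int(1+s|\xi|^2)^je^{-s|\xi|^2}|\hat f(\xi)|^2\,d\xi ,
\]
so that $J_0=N_s(f)$. The Fourier representation and the inequality $g_{s/2}\le2^{d/2}g_s$ give
\begin{equation}\label{eq:scales}
N_{2s}(f)\le CN_s(f),\qquad J_j\le C_jN_{s/2}(f),\qquad N_{s/2}(f)\le CN_s(|f|).
\end{equation}
Put $F=G_{s/2}*f$. By the semigroup property,
\[
\mathcal C_s:=\int(X\cdot\nabla+\phi)(g_s*f)\,df
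=\theta_s\int\Big[\nabla F\cdot G_{s/2}*(Xf)+F\;G_{s/2}*(\phi f)\Big](z)\,dz .
\]
Inside the convolutions, expand $X$ about $z$ to order $4$ and $\phi$ about $z$ to order $3$. This produces the functions
\[
F_\alpha(z)=\int(x-z)^\alpha G_{s/2}(z-x)\,df(x).
\]
Differentiating $e^{-s|\xi|^2/2}$ shows that $\theta_s\|F_\alpha\|_{L^2}^2\le Cs^{|\alpha|}J_{|\alpha|}$. Also $\theta_s\|\nabla F\|_{L^2}^2\le s^{-1}J_1$. We bound the terms as follows.
\begin{itemize}
\item The term of order zero in $X$ equals $-\frac12\theta_s\int(\nabla\cdot X)F^2$. It is at most $C\Lambda J_0$ in absolute value.
\item The term of order $l=1,\dots,4$ in $X$ is bounded by $C\Lambda s^{(l-1)/2}(J_1J_l)^{1/2}$.
\item The term of order $l=0,\dots,3$ in $\phi$ is bounded by $C\Lambda s^{l/2}(J_0J_l)^{1/2}$.
\item For the remainders, use $|z|^lG_{s/2}\le Cs^{l/2}G_s$ and $|\nabla G_{s/2}|\le Cs^{-1/2}G_s$. They are bounded by $C\Lambda s^2\theta_s\|G_s*|f|\|_{L^2}^2\le C\Lambda s^2N_s(|f|)$.
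\end{itemize}
Altogether,
\begin{equation}\label{eq:Cs}
|\mathcal C_s|\le C\Lambda\big(J_1+(s+s^3)J_4+s^2N_s(|f|)\big).
\end{equation}

\emph{Gaussian kernel.} Take $s=\ep$ and split the integral $J_j$ at $s|\xi|^2=L$. By \eqref{eq:scales} and \eqref{eq:abs},
\[
J_j\le(1+L)^j\|f\|_\ep^2+Ce^{-L/4}N_{\ep/2}(f)\le(1+L)^jy+C_Ae^{-L/4}(1+y).
\]
Choose $L=4\log_+(1/y)$. Then $e^{-L/4}(1+y)\le2y$. Since $y\ge\ep^2$, we also have $\ep(1+L)^3\le C$ and $\ep^2(1+y)\le2y$. So \eqref{eq:Cs} is at most $C_A\Lambda(1+L)y$.

\emph{Mat\'ern kernel.} For $s=\ep\tau$, \eqref{eq:Cs} and \eqref{eq:scales} give
\[
|\mathcal C_s|\le C\Lambda(1+\tau)^3\big(N_{\ep\tau/2}(f)+\ep^2N_{\ep\tau/2}(|f|)\big).
\]
Integrate against $p(\tau)$, replace $\tau$ by $2\tau$, and use $(1+2\tau)^3p(2\tau)\le Cp(\tau)$. The result is at most $C\Lambda(\|f\|_\ep^2+\ep^2\||f|\|_\ep^2)$, which is at most $C_A\Lambda y$ by \eqref{eq:abs}.
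\end{proof}

To use this lemma on a compact $\M$, we extend a tangent field $X$ and a function $\phi$ to $\R^D$ by the nearest point projection and a cutoff. Then $\Lambda\le C(\|X\|_{C^5}+\|\phi\|_{C^4})$. On $\M$, the operator $X\cdot\nabla$ is the same for the ambient and the tangential gradient.

\begin{lemma}\label{lem:osg}
Let $y>0$ satisfy $y'\le\lambda(t)\Theta(y)$, where $\lambda\ge0$ and $\int\lambda\,dt\le B$. Then
\[
y(t)\le e^{B+1}\big(y(0)^\gamma+y(0)\big),\qquad\gamma=e^{-B}.
\]
\end{lemma}

\begin{proof}
Compare $y$ with the nondecreasing solution of $z'=\lambda\Theta(z)$, $z(0)=y(0)$. While $z\le1$, the function $1+\log(1/z)$ solves a linear equation with coefficient $-\lambda$. This gives $z\le e\,y(0)^\gamma$. Once $z\ge1$, it grows by a factor of at most $e^B$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:iid}}\label{sec:pmain}

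At a fixed time, put
\[
m=a\mu,\quad\sigma=a\rho,\quad f=m-\sigma,\quad u=K_\ep m,\quad\bar u=K_\ep\sigma,\quad w=u-\bar u,\quad\nu=m/u .
\]
Let $v=b-\nabla u/u$, $y=H+\ep^2$ and $\nabla^aw=\nabla w+w\nabla\log a$. Since $\sigma$ is bounded and integrable, $\|\sigma\|_\ep\le C$. The flux in \eqref{eq:FP} is $\rho(b-\nabla\log\sigma)$, and $\nabla(aw)=a\nabla^aw$. Therefore
\begin{equation}\label{eq:dH}
\tfrac12H'=\int v\cdot\nabla^aw\,dm-\int(b\sigma-\nabla\sigma)\cdot\nabla^aw\,dx .
\end{equation}
Let $V$ be a smooth tangent field, to be chosen below, and define
\[
X=b-V,\qquad W=V+\nabla\log a,\qquad e_1=\bar uV-\nabla\bar u,\qquad e_2=\nabla\sigma-\sigma V .
\]
Then $b\sigma-\nabla\sigma=\sigma X-e_2$. The normalized cloud $\nu$ enters through the identity
\[
(v-X)\,m=(uV-\nabla u)\,\nu=(wW+e_1-\nabla^aw)\,\nu .
\]
Substituting both relations in \eqref{eq:dH} gives
\[
\tfrac12H'=\int(wW+e_1-\nabla^aw)\cdot\nabla^aw\,d\nu+\int X\cdot\nabla^aw\,df+\int e_2\cdot\nabla^aw\,dx .
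\]
The first integrand is at most $\frac14|wW+e_1|^2\le\frac12(w^2|W|^2+|e_1|^2)$. Apply Lemma \ref{lem:norm} to $\int w^2d\nu$. Apply Lemma \ref{lem:comm}, with $\phi=X\cdot\nabla\log a$, to the second integral. We obtain
\begin{equation}\label{eq:master}
H'\le C\|W\|_\infty^2H+C\Lambda\,\Theta(y)+\int|e_1|^2d\nu+2\int e_2\cdot\nabla^aw\,dx .
\end{equation}
For the Mat\'ern kernel, $\Theta(y)$ may be replaced by $y$.

\emph{Case (C).} The solution is smooth and bounded below on $[0,T]\times\M$. Take $V=\nabla\log\sigma$. Then $e_2=0$, and $W$ and $\Lambda$ are bounded. By Lemma \ref{lem:cons},
\[
|e_1|=|(\bar u-\sigma)V-\nabla(\bar u-\sigma)|\le C\ep .
\]
Since $\nu(\M)\le C$, \eqref{eq:master} yields $y'\le C\Theta(y)$, and Lemma \ref{lem:osg} applies. For the Mat\'ern kernel it yields $y'\le Cy$, so Gronwall's lemma gives $\gamma=1$.

\emph{Case (E).} Here $\sigma=\rho$ and $\nabla^a=\nabla$. Let $\chi$ be a smooth cutoff, equal to one on the unit ball and supported in the ball of radius two. For $R\ge1$, take
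\[
V=\chi(x/R)\,\nabla\log\rho .
\]
Then $\|W\|_\infty\le CR$. The constant $\Lambda$ is bounded independently of $R$, because a derivative of the cutoff contributes a factor $1/R$.

By (E), the derivatives of $\rho$ up to order three are bounded by $Ce^{-c|x|^2}$. Since $e_2=(1-\chi(x/R))\nabla\rho$, it follows that
\[
|e_2|+|\nabla\cdot e_2|\le Ce^{-cR^2}e^{-|x|}.
\]
Taylor's formula and the decay of $k_\ep$ give $|\bar u-\rho|+|\nabla(\bar u-\rho)|\le C\ep e^{-|x|}$. Now $e_1=(\bar u-\rho)V-\nabla(\bar u-\rho)-e_2$ and $|V|\le C(1+|x|)$. Hence
\[
|e_1|\le C(\ep+e^{-cR^2})\,e^{-|x|/2}.
\]
Lemma \ref{lem:norm} bounds $\int|e_1|^2d\nu$ by $C(\ep^2+e^{-cR^2})$. Integration by parts and \eqref{eq:carl} bound the last term in \eqref{eq:master} by $C\sqrt H\,e^{-cR^2}$. Consequently,
\[
y'\le CR^2y+C\Theta(y)+Ce^{-cR^2}.
\]
This holds at each time for every $R\ge1$. Choosing $R^2=1+c^{-1}\log_+(1/y)$ gives $y'\le C\Theta(y)$. Lemma \ref{lem:osg} completes the proof of the theorem.

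For independent initialization, the off-diagonal terms of $H(0)$ have mean zero. Therefore
\begin{equation}\label{eq:init}
\E H(0)\le N^{-1}\|a\|_\infty^2\,k_\ep(0)\le C/(N\ep^{d/2}).
\end{equation}
Jensen's inequality gives $\E\sup_{t\le T}H\le C(\delta^\gamma+\delta)$. The first bound of the corollary follows from \eqref{eq:carl} and $\|\bar u-\sigma\|_{L^2}\le C\ep$. The second follows from \eqref{eq:test}, applied to $\varphi/a$. $\qed$

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:psharp}

Gaussian solutions satisfy (E), so (i) implies (ii) by Corollary \ref{cor:iid}. For the converse, use $u(x_i)\ge k_\ep(0)/N$ to get
\[
\frac d{dt}\|\mu_t\|_\ep^2=-\frac2N\sum_iu(x_i)|\dot x_i|^2\le-\frac{2k_\ep(0)}{N}\cdot\frac1N\sum_i|\dot x_i|^2 .
\]
We always have $\|\mu_t\|_\ep^2\ge k_\ep(0)/N$, whereas $\E\|\mu_0\|_\ep^2\le k_\ep(0)/N+\|\rho_0\|_\infty$. Integrating in time and using the Cauchy--Schwarz inequality,
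\begin{equation}\label{eq:freeze}
\E\,\frac1N\sum_i|x_i(t)-x_i(0)|^2\le\frac{N\ep^{d/2}}{2k_1(0)}\,\|\rho_0\|_\infty\,t .
\end{equation}

Suppose that $N\ep^{d/2}\le A$ along a subsequence. Fix $\varphi_1\in C_c^\infty(\R^d)$ with $\int\varphi_1(g_1-g_2)\,dx=1$. Take $\rho_0=g_\tau$, $t=\tau$ and $\varphi(x)=\varphi_1(x/\sqrt\tau)$. Then $\rho_t=g_{2\tau}$ and $\int\varphi(\rho_0-\rho_t)\,dx=1$. On the other hand, \eqref{eq:freeze} gives
\[
\Big|\E\int\varphi\,d\mu_t-\int\varphi\rho_0\,dx\Big|\le C\,(A\tau^{-d/2})^{1/2},
\]
with $C$ independent of $\tau$. For a large fixed $\tau$ the right side is below $1/2$. Since $\varphi$ is bounded, (ii) fails. $\qed$

\subsection{Proof of Theorem \ref{thm:target}}\label{sec:ptarget}

The ratio $\rho_t/\pi$ solves the heat equation of the operator $\Delta+\nabla\log\pi\cdot\nabla$. By the maximum principle it is bounded above and away from zero. By the spectral gap and elliptic regularity, $\|\rho_t/\pi-1\|_{C^j}\le C_je^{-ct}$ for every $j$.

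Take $V=\nabla\log\sigma$ in \eqref{eq:master}. The choice \eqref{eq:sqrt} gives
\[
W=-X=\nabla\log(\rho_t/\pi).
\]
Hence $\|W\|_\infty^2+\Lambda\le Ce^{-ct}$. Also $|e_1|\le C\ep$ uniformly in time, and $e_2=0$. Thus
\[
H'\le Ce^{-ct}\,\Theta(H+\ep^2)+C_1\ep^2 .
\]
Choose $T=C\log(1/\ep)$ so that $\|\rho_t-\pi\|_\infty\le\ep$ for $t\ge T$. On $[0,T]$, the function $Y=H+\ep^2+C_1\ep^2(T-t)$ satisfies $Y'\le Ce^{-ct}\Theta(Y)$, and $Y(0)\le Cy_0$. Lemma \ref{lem:osg} gives the claimed bound on $[0,T]$, with constants independent of $T$. For the Mat\'ern kernel we use Gronwall's lemma instead and get $\gamma=1$.

For later times we use monotonicity. With $U=aK_\ep(a\mu)$, the velocity is $-\nabla U/U$, so
\[
\frac d{dt}\|a\mu_t\|_\ep^2=-2\int\frac{|\nabla U|^2}U\,d\mu_t\le0 .
\]
Let $S(t)=\|a(\mu_t-\pi)\|_\ep$ and $\psi=aK_\ep(a\pi)-1$. Since $a^2\pi=1$, Lemma \ref{lem:cons} gives $\|\psi\|_{C^2}\le C\ep$. The measures $\mu_t$ and $\pi$ have equal mass, so
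\[
\|a\mu_t\|_\ep^2-\|a\pi\|_\ep^2=S(t)^2+2\int\psi\,d(\mu_t-\pi).
\]
By \eqref{eq:test}, the last integral is at most $C\ep(S(t)+\ep)$ in absolute value. The left side is nonincreasing, and therefore
\[
S(t)^2\le C\big(S(T)^2+\ep^2\big)\qquad\text{for }t\ge T .
\]
For these times $|\sqrt{H(t)}-S(t)|\le C\ep$. This proves the bound for all $t$. The statement on independent initialization follows from \eqref{eq:init} as before. $\qed$

\subsection{Proof of Theorem \ref{thm:sink}}\label{sec:psink}

The condition on the weights is the critical point equation of
\[
(m_1,\dots,m_N)\mapsto-\frac1N\sum_i\log m_i+\frac12\Big\|\sum_im_i\delta_{x_i}\Big\|_\ep^2 .
\]
This function has a positive definite Hessian on $(0,\infty)^N$. It tends to infinity at the boundary and at infinity. So the weights exist and are unique, and they are $C^1$ functions of the positions by the implicit function theorem. The particle system is then a $C^1$ differential equation on the compact manifold $\M^N$.

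Now put $\sigma=\sqrt\rho$ and $\bar u=K_\ep\sigma$. For small $\ep$, Lemma \ref{lem:cons} shows that $\bar u\ge c$. It also shows that $\bar u-\sigma$ and $\partial_t(\bar u-\sigma)$ are $O(\ep)$ in every $C^j$. For $m'=\sum_im_i'\delta_{x_i}$, write $\eta_i=\bar u(x_i)m_i'$ and $\omega=1/N$, and define
\[
\Phi_t(m')=\sum_i\Big(\omega\log\frac\omega{\eta_i}-\omega+\eta_i\Big)+\frac12\|m'-\sigma\|_\ep^2 .
\]
Each term of the sum is at least $(\sqrt\omega-\sqrt{\eta_i})^2$. Since $\sum_i\eta_i=\langle m',\sigma\rangle_\ep$, expanding the square gives
\begin{equation}\label{eq:Phi}
\Phi_t(m')=-\frac1N\sum_i\log m_i'+\frac12\|m'\|_\ep^2-\int\log\bar u\,d\mu+\frac12\|\sigma\|_\ep^2+\text{const}.
\end{equation}
Hence the doubly stochastic weights $m$ minimize $\Phi_t$. Let $\mathcal H(t)=\Phi_t(m)$, $f=m-\sigma$ and $w=K_\ep f$. Then $\|f\|_\ep^2\le2\mathcal H$.

By minimality, we may differentiate \eqref{eq:Phi} with the weights held fixed. Using $\mu=um$ and writing $v=b-\nabla\log u$,
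\[
\mathcal H'=\int v\cdot\nabla\log(u/\bar u)\,d\mu-\int\partial_t\log\bar u\,d\mu+\int\bar u\,\partial_t\sigma\,dx .
\]
Define
\[
X=b-\nabla\log\bar u,\qquad\phi=-(\partial_t+X\cdot\nabla)\log\bar u,\qquad\mathcal A=X\cdot\nabla+\phi .
\]
Then $v=X-\nabla\log(u/\bar u)$. Dropping the term $-\int|\nabla\log(u/\bar u)|^2d\mu$ leaves
\[
\mathcal H'\le\int\mathcal Au\,dm+\int\bar u\,\partial_t\sigma\,dx .
\]
Insert $m=\sigma+f$ and $u=\bar u+w$, and note that $\mathcal A\bar u=-\partial_t\bar u=-K_\ep\partial_t\sigma$. The terms without $f$ cancel by the symmetry of the kernel. We are left with
\[
\mathcal H'\le\int\mathcal Aw\,df+\int w\,r\,dx,\qquad r=-\nabla\cdot(\sigma X)+\phi\sigma-\partial_t\sigma .
\]
If $\bar u$ is replaced by $\sigma$ in $X$ and $\phi$, then $r$ becomes
\[
-\frac1\sigma\Big(\partial_t\rho+\nabla\cdot\big(\rho\,(b-\tfrac12\nabla\log\rho)\big)\Big)=0 .
\]
Therefore $|r|\le C\ep$. The norms $\|X\|_{C^5}$ and $\|\phi\|_{C^4}$ are bounded. Lemma \ref{lem:comm} and \eqref{eq:carl} now give $y'\le C\Theta(y)$ for $y=\mathcal H+\ep^2$, and $y'\le Cy$ for the Mat\'ern kernel.

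At time zero, we test the minimum with $m'=\mu_0/\bar u$, for which the sum in $\Phi_0$ vanishes. This gives
\[
\mathcal H(0)\le\|(\mu_0-\rho_0)/\bar u\|_\ep^2+C\ep^2 .
\]
As in \eqref{eq:init}, $\E\mathcal H(0)\le C\delta$. Lemma \ref{lem:osg} (or Gronwall's lemma) and Jensen's inequality yield $\E\sup_{t\le T}\mathcal H\le C(\delta^\gamma+\delta)$.

It remains to pass to test functions. We have $\|m\|_\ep^2=\int u\,dm=1$ and $K_\ep1\ge1/2$ on $\M$ for small $\ep$. Hence $m(\M)\le2\langle1,m\rangle_\ep\le C$. Decompose
\[
\mu-\rho=(\mu-\bar um)+\bar uf+(\bar u-\sigma)\sigma .
\]
With $\eta_i=\bar u(x_i)m_i$, the first measure has total variation
\[
\sum_i|\omega-\eta_i|\le\Big(\sum_i(\sqrt\omega-\sqrt{\eta_i})^2\Big)^{1/2}\Big(2\sum_i(\omega+\eta_i)\Big)^{1/2}\le C\sqrt{\mathcal H}.
\]
The second is estimated by \eqref{eq:test} with the test function $\varphi\bar u$, and the third is $O(\ep)$ uniformly. Thus $|\int\varphi\,d(\mu-\rho)|\le C\|\varphi\|_{C^2}(\sqrt{\mathcal H}+\ep)$, and the theorem follows. $\qed$

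\end{appendices}

\end{document}
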